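\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[Free boundary clusters with a Robin interface]
{Free boundary clusters with a Robin interface: a direct proof of existence and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guarino Lo Bianco, La Manna and Velichkov on the existence
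and regularity of planar two-phase clusters with a Robin condition on the interface. The free
boundary is treated by the maximum principle, and the interface by an ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

In the classical two-phase Bernoulli problem the phases gain nothing by touching each other.
Guarino Lo Bianco, La Manna and Velichkov \cite{GLMV2} introduced a model in which they do: the state
function may stay positive on the common boundary of the phases, at the price of a surface energy of
Robin type. They proved that, in the plane, minimizers exist, are regular, and have an interface that
meets the outer free boundary at a right angle.\medskip

\noindent This paper contains a simpler proof of their theorem. We recall the background in
Section~\ref{sub:background} and state the result in Section~\ref{sub:statement}.

\subsection{The one-phase Bernoulli problem and the Robin interface}\label{sub:background}
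Given $\Lambda>0$, an open set $U\subset\R^2$ and a non-negative $u\in H^1(U)$, we write
$$F(u,U):=\int_U|\nabla u|^2\,dx+\Lambda\,|\{u>0\}\cap U|,\qquad \lambda:=\sqrt\Lambda .$$
The free boundaries of minimizers of $F$ are smooth \cite{AC}, and those of almost-minimizers are
$C^{1,\alpha}$ \cite{DET,DS}. In the cluster problem one adds to $F$ the integral of $\beta u^2$ over
an unknown interface. The case in which $u$ stays away from zero was studied in \cite{GLMV1}. When $u$
can vanish, there are two further difficulties. Since $\nabla u$ jumps across the interface, $u$ is not
an almost-minimizer in the sense of \cite{DET,DS}. Since the weight $u^2$ degenerates, the energy does
not control the perimeter of the phases.\medskip

The proof in \cite{GLMV2} starts from a family of problems with a perimeter penalization. It treats the
free boundary with the epiperimetric inequality of \cite{SV}. It then flattens the free boundary
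conformally and rotates one phase into $\R^4$, where the theory of area-minimizing cones applies.
Later, Gasparetto, Paiano and Velichkov \cite{GPV} used improvement of flatness to prove a boundary
regularity theorem, in every dimension, for perimeters with such degenerate weights; this offers
another route to the last step. Our proof uses none of these tools.

\subsection{Setting of the problem and main theorem}\label{sub:statement}
Let $\beta>0$, and let $E_1,E_2\subset\R^2$ be smooth bounded open sets at positive distance from each
other. We put $E:=E_1\cup E_2$, $D:=\R^2\setminus\overline E$ and
$$\V:=\big\{u\in H^1(\R^2)\ :\ u\ge0\ \text{in}\ \R^2,\ \ u=1\ \text{in}\ E\big\}.$$
For $u\in\V$, let $\A(u)$ be the family of couples $(\Omega_1,\Omega_2)$ of sets of finite perimeter
in $\R^2$ such that, up to negligible sets,
$$\Omega_1\cap\Omega_2=\emptyset,\qquad E_1\subset\Omega_1,\qquad E_2\subset\Omega_2,\qquad
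\{u>0\}\subset\Omega_1\cup\Omega_2 .$$
The problem is
\begin{equation}\label{e:problem}
\min\Big\{F(u,D)+\beta\int_{\partial^*\Omega_1\cap\partial^*\Omega_2}u^2\,d\HH^1\ :\
u\in\V,\ (\Omega_1,\Omega_2)\in\A(u)\Big\}.
\end{equation}

\begin{teo}\label{t:main}
Problem \eqref{e:problem} has a solution. Let $(u,\Omega_1,\Omega_2)$ be any solution and let
$\Omega:=\{u>0\}$. Then $(u,\Omega_1\cap\Omega,\Omega_2\cap\Omega)$ is a solution too, and, after a
modification of $u,\Omega_1,\Omega_2$ on negligible sets, the following hold.
\begin{enumerate}[\quad\rm(i)]
\item $\Omega$ is a bounded open set containing $\overline E$, and $\partial\Omega$ is of class
$C^{1,1/2}$.
\item The interface $\Gamma:=\partial\Omega_1\cap\partial\Omega_2\cap\Omega\cap D$ is a
one-dimensional $C^\infty$ manifold. Near $\partial\Omega$ it consists of finitely many arcs, which
end at distinct points of $\partial\Omega$. Each arc is $C^1$ up to its endpoint and is orthogonal
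to $\partial\Omega$ there.
\end{enumerate}
\end{teo}

\begin{oss}
This is \cite[Theorem 1.2]{GLMV2}, with an explicit H\"older exponent (we use the numbering of the
arXiv version). The statement there is printed with $d\ge2$, but it is a planar result. The abstract
says so, and both existence and regularity are deduced from Theorems 9.1 and 10.1 of that paper, in
the case $d=2$; see also the introduction of \cite{GPV}. We make no claim for $d\ge3$. The condition
$u-g\in H^1_0(D)$ of \cite{GLMV2}, where $g=1$ on $E$, is equivalent to ours because $E$ is smooth.
\end{oss}

\subsection*{Sketch of the proof and plan of the paper}
Section~\ref{s:prelim} lists the known results that we use. The proof has three main steps.

In Section~\ref{s:reduced} we minimize over the sets first. The resulting functional of $u$ alone is
lower semicontinuous, by the coarea formula, so no approximating problem is needed. The basic estimates
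on its minimizers are collected in Section~\ref{s:growth}.

In Section~\ref{s:fb} we mollify $u$ at a scale comparable to the distance $\delta$ from
$\partial\Omega$. The new function $v$ is almost harmonic. Hence, in the plane, so is
$\log(|\nabla v|/\lambda)$, which moreover vanishes on $\partial\Omega$. A comparison with the barrier
$\sqrt v$ gives $|D^2v|\le C\delta^{-1/2}$, and (i) follows by integration.

In Section~\ref{s:interface} we observe that the arcs of the interface minimize $\int u^2\,ds$. Their
blow-ups at the free boundary minimize $\int y^2\,ds$ in the half-plane $\{y>0\}$, and the first
integral of this problem shows that they are vertical. This gives the boundary behavior in (ii) and the
finiteness of the perimeter. We conclude in Section~\ref{s:proof}.\medskip

Several ingredients are taken from earlier work. The order of the argument (first $u$, then the free
boundary, then the interface and its length), the competitors in Lemma~\ref{l:comparison} and the use
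of mean values in Section~\ref{s:growth} come from \cite{GLMV1,GLMV2}. The final bootstrap follows
\cite{GLMV1}. The non-degeneracy argument and the compactness of blow-ups go back to \cite{AC}, and
comparison with harmonic replacements is a standard device for almost-minimizers \cite{DET,DS}. The
harmonicity of $\log|\nabla h|$ for a planar harmonic function $h$ is the basis of the classical
hodograph method, and the first integral is Clairaut's.

\section{Preliminaries}\label{s:prelim}

\subsection{Sets of finite perimeter and Sobolev functions}
We refer to \cite{AFP,EG} for the following facts. If $G$ has finite perimeter, then $\HH^1$-almost
every point either has density $0$ or $1$ for $G$, or lies in the reduced boundary $\partial^*G$, where
the density is $1/2$. Writing $G^{(1)}$ for the points of density one, we obtain for any two sets of
finite perimeter, up to an $\HH^1$-negligible set,
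\begin{equation}\label{e:intersection}
\partial^*(A\cap G)\subset\big(\partial^*A\cap G^{(1)}\big)\cup\partial^*G .
\end{equation}
A set whose topological boundary has finite $\HH^1$ measure has finite perimeter.

We identify $f\in H^1(\R^2)$ with its precise representative $\lim_{r\to0}\fint_{B_r(x)}f$. Since
$\HH^1$-almost every point is a Lebesgue point of $f$, we have:
\begin{equation}\label{e:trace}
\begin{array}{c}
\text{if $f\le0$ almost everywhere in $G$, then $f\le0$ at}\\
\text{$\HH^1$-almost every point where $G$ has positive density.}
\end{array}
\end{equation}

\subsection{Three classical results}
Apart from textbook material, we only use the next three theorems.

\begin{teo}[Entire minimizers in the plane \cite{AC}]\label{t:AC}
Let $U\in H^1_{loc}(\R^2)$ be continuous and non-negative, with $0\in\partial\{U>0\}$. Suppose that
$F(U,B_R)\le F(\phi,B_R)$ for every $R>0$ and every $\phi\ge0$ with $\phi-U\in H^1_0(B_R)$. Then
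$U(x)=\lambda(x\cdot\nu)_+$ for some unit vector $\nu$.
\end{teo}

\noindent For one-homogeneous $U$, see also \cite[Chapter 9]{Ve}. The general case follows from this
one: the blow-up and the blow-down of $U$ have the same Weiss energy, so $U$ is one-homogeneous by the
monotonicity formula of \cite{We}.

\begin{teo}[Almost-minimal boundaries \cite{Ta}]\label{t:Ta}
Let $\alpha\in(0,1/2)$, and let $A$ have locally finite perimeter in an open set $U\subset\R^2$.
Suppose that $\Per(A;B_r)\le\Per(A';B_r)+Cr^{1+2\alpha}$ whenever $B_r\Subset U$ is a small disk and
$A\triangle A'\Subset B_r$. Then, after a negligible modification, $A$ is the subgraph of a
$C^{1,\alpha}$ function near every point of $\partial A\cap U$, in suitable coordinates.
\end{teo}

\begin{teo}[Single layer potentials \cite{Mi}; see also {\cite[Theorem A.1]{SS}}]\label{t:Mi}
Let $k\ge1$ and $\alpha\in(0,1)$. If $G\subset\R^2$ is a bounded $C^{k,\alpha}$ domain and
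$f\in C^{k-1,\alpha}(\partial G)$, then $x\mapsto\int_{\partial G}f(y)\log|x-y|\,d\HH^1(y)$ is
$C^{k,\alpha}$ up to $\partial G$ from either side.
\end{teo}

\section{The reduced problem}\label{s:reduced}

In this section we remove the sets from \eqref{e:problem} and solve the problem that remains. By a
\emph{cut} we mean a set $A$ of finite perimeter such that $E_1\subset A$ and $A\cap E_2=\emptyset$, up
to negligible sets. For $u\in\V$ we define
$$P_u(A):=\int_{\partial^*A}u^2\,d\HH^1,\qquad \CC(u):=\inf_{A\ \text{cut}}P_u(A),\qquad
\EE(u):=F(u,D)+\beta\,\CC(u).$$
Note that $\CC$ is non-decreasing in $u$ and that $\CC(u)\le P_u(E_1)=\Per(E_1)$.

\begin{lemma}[Elimination of the sets]\label{l:reduction}
Let $u\in\V$ and $(\Omega_1,\Omega_2)\in\A(u)$. Then $(u,\Omega_1,\Omega_2)$ solves \eqref{e:problem}
if and only if $u$ minimizes $\EE$ in $\V$ and $P_u(\Omega_1)=\CC(u)$.
\end{lemma}
\begin{proof}
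At $\HH^1$-almost every point of $\partial^*\Omega_1\setminus\partial^*\Omega_2$ the set $\Omega_2$ has
density $0$. There the complement of $\Omega_1\cup\Omega_2$ has density $1/2$, so $u=0$ by
\eqref{e:trace}. Thus the energy in \eqref{e:problem} equals $F(u,D)+\beta P_u(\Omega_1)$, and
$\Omega_1$ is a cut. Conversely, $(A,\R^2\setminus A)\in\A(w)$ for every cut $A$ and every $w\in\V$.
\end{proof}

\begin{prop}[Existence for the reduced problem]\label{p:existence}
The functional $\EE$ has a minimizer in $\V$.
\end{prop}
\begin{proof}
Let $u_n$ be a minimizing sequence. By truncation we may take $u_n\le1$. Then
$\int u_n^2\le|\{u_n>0\}|\le C$, so a subsequence converges to some $u\in\V$, weakly in $H^1(\R^2)$ and
almost everywhere. Since $F(u,D)\le\liminf F(u_n,D)$, it suffices to prove that
$\CC(u)\le\liminf\CC(u_n)$.

Fix $0<a<b<1$ and consider the ratios
$$w_n:=\frac{u_n}{u+1/n}\in W^{1,1}(\R^2),$$
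which converge to $1$ almost everywhere in $\{u>0\}$. By the coarea formula,
$$\int_a^bP_u(\{w_n>t\})\,dt=\int_{\{a<w_n<b\}}u^2|\nabla w_n|\,dx
\le\int_{\{w_n<b\}}u\,\big(|\nabla u_n|+|\nabla u|\big)\,dx .$$
The right-hand side tends to zero, by the Cauchy--Schwarz inequality and dominated convergence. We can
therefore choose $t_n\in(a,b)$ such that $G_n:=\{w_n>t_n\}$ has finite perimeter and $P_u(G_n)\to0$.

Let $A_n$ be a cut with $P_{u_n}(A_n)\le\CC(u_n)+1/n$. For large $n$ the set $G_n$ contains $E$, so
$A_n\cap G_n$ is a cut. Since $au\le u_n$ in $G_n$, \eqref{e:intersection} and \eqref{e:trace} give
$$\CC(u)\le P_u(A_n\cap G_n)\le a^{-2}P_{u_n}(A_n)+P_u(G_n).$$
We conclude by letting $n\to\infty$ and then $a\to1$.
\end{proof}

From now on $u$ is an \emph{arbitrary} minimizer of $\EE$ in $\V$. The positive constants $c$ and $C$
may depend on the data and on $u$. We put $r_0:=\min\{1,\frac12\dist(E_1,E_2)\}$.

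\begin{lemma}[Inward and outward minimality]\label{l:comparison}
Let $w\in\V$.
\begin{enumerate}[\quad\rm(a)]
\item If $w\le u$, then $F(u,D)\le F(w,D)$.
\item If $w=u$ outside a disk $B$ of radius at most $r_0$, then
$$F(u,B)\le F(w,B)+\beta\int_{\partial B}u^2\,d\HH^1 .$$
\end{enumerate}
In particular, $u\le1$ in $\R^2$ and $u$ is subharmonic in $D$.
\end{lemma}
\begin{proof}
Claim (a) holds because $\CC(w)\le\CC(u)$. In (b), the disk misses one of the sets $E_i$, and by
symmetry we may suppose that it misses $E_1$. If $A$ is a cut, then so is $A\setminus B$, and
$P_w(A\setminus B)\le P_u(A)+\int_{\partial B}u^2$ by \eqref{e:intersection} and \eqref{e:trace}. Hence
$\CC(w)\le\CC(u)+\int_{\partial B}u^2$, which gives (b). For the last assertion, apply (a) to
$\min\{u,1\}$, and to $(u-t\varphi)_+$ with $0\le\varphi\in C_c^\infty(D)$ and $t\downarrow0$.
\end{proof}

\section{H\"older estimates, growth and non-degeneracy of $u$}\label{s:growth}

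Throughout the rest of the paper we use the notation
$$\Omega:=\{u>0\},\qquad\delta(x):=\dist(x,\R^2\setminus\Omega),\qquad m(x,r):=\fint_{B_r(x)}u .$$
The aim of this section is the following proposition.

\begin{prop}\label{p:basic}
The function $u$ has the following properties.
\begin{enumerate}[\quad\rm(i)]
\item It is lower semicontinuous in $\R^2$, and $\Omega$ is an open set containing $\overline E$.
\item If $R\le r_0$, $B_{2R}(x_0)\subset D$ and $u\le M$ in $B_{2R}(x_0)$, then
$$|u(x)-u(y)|\le C(R+M)\big(|x-y|/R\big)^{1/3}\qquad\text{for all}\quad x,y\in B_R(x_0).$$
\item $u\le C\delta$ in $\R^2$.
\item There is $\kappa>0$ such that $\sup_{B_r(x)}u\ge\kappa r$ whenever $x\in\overline\Omega$ and
$B_r(x)\subset D$. Moreover, $\Omega$ is bounded.
\end{enumerate}
\end{prop}

The first three claims come from a single inequality, which holds also in disks that meet $E$.

\begin{lemma}[Mean value estimate]\label{l:mean}
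Let $B=B_r(x)$ with $r\le r_0$, and let $h$ be the harmonic function in $B$ with $h-u\in H^1_0(B)$. Set
$\theta=0$ if $u>0$ almost everywhere in $B$, and $\theta=1$ otherwise. Then
\begin{equation}\label{e:mean}
\partial_rm(x,r)\le\frac2r\fint_B(h-u)_+\le C\Big(\theta+r^{-1/2}\|u\|_{L^\infty(B)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality holds because
$\partial_rm=\frac2r\big(\fint_{\partial B}u-\fint_Bu\big)=\frac2r\fint_B(h-u)$. Since $h\le1$, the
function $w$ equal to $\max\{u,h\}$ in $B$ and to $u$ elsewhere belongs to $\V$. By the harmonicity of
$h$ and Lemma~\ref{l:comparison}(b),
$$\int_B|\nabla(h-u)_+|^2=\int_B\big(|\nabla u|^2-|\nabla w|^2\big)
\le\Lambda\theta|B|+\beta\int_{\partial B}u^2\,d\HH^1 .$$
The second inequality now follows from the Poincar\'e inequality.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:basic}]
(i) By \eqref{e:mean} and $u\le1$, the function $r\mapsto m(x,r)-Cr^{1/2}$ is non-increasing. So the
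precise representative is defined everywhere, and
\begin{equation}\label{e:sup}
u(x)=\sup_{0<r\le r_0}\big(m(x,r)-Cr^{1/2}\big)
\end{equation}
is a supremum of continuous functions. As $E$ is smooth and $u=1$ in $E$, we have $m(x,r)\ge c$ whenever
$\dist(x,E)<r/2$, with $c$ independent of $r$. Taking $r$ small in \eqref{e:sup}, we get $u\ge c/2$ in a
neighborhood of $\overline E$.\smallskip

(ii) Let $r\le R$. By subharmonicity and \eqref{e:mean}, $0\le m(x,r)-u(x)\le C(r+Mr^{1/2})$, and the
same holds at $y$. Also $|m(x,r)-m(y,r)|\le CM|x-y|/r$. Now choose $r=R\,(|x-y|/2R)^{2/3}$.\smallskip

(iii) Let $z\in\partial\Omega$. By (i), $u(z)=0$ and $\dist(z,E)\ge c$. For small $r$, subharmonicity
gives $\sup_{B_r(z)}u\le4m(z,2r)$, which is at most $Cr^{1/2}$ by \eqref{e:sup}. Inserting this bound in
\eqref{e:mean}, we find $\partial_rm(z,r)\le C$. Hence $\sup_{B_r(z)}u\le4m(z,2r)\le Cr$ for small $r$,
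and then for all $r$ because $u\le1$.\smallskip

(iv) Suppose that $x=0$ and $u\le\kappa r$ in $B_r$, with $\kappa\le1$. The function
$\psi(y):=\kappa r\big(\log_2(2|y|/r)\big)_+$ vanishes in $B_{r/2}$, is harmonic in
$S:=B_r\setminus\overline B_{r/2}$ and equals $\kappa r$ on $\partial B_r$. Thus
$\varphi:=(u-\psi)_+\in H^1_0(B_r)$. Lemma~\ref{l:comparison}(a) with $w=u-\varphi$, an integration by
parts and the trace inequality give
\begin{align*}
F(u,B_{r/2})&\le-2\int_S\nabla\psi\cdot\nabla\varphi\le C\kappa\int_{\partial B_{r/2}}u\,d\HH^1\\
&\le C\kappa\int_{B_{r/2}}\Big(|\nabla u|+\frac ur\Big)\le C\kappa\,F(u,B_{r/2}).
\end{align*}
If $\kappa$ is small, then $u=0$ in $B_{r/2}$, so $x\notin\overline\Omega$. Finally, for large $|x|$ we
have $u(x)\le m(x,1)$, which tends to zero at infinity because $u\in L^2$. The case $r=1$ of the
estimate just proved shows that $\Omega$ is bounded.
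\end{proof}

\section{Regularity of the free boundary $\partial\Omega$}\label{s:fb}

The main result of this section is the following.

\begin{teo}\label{t:fb}
The boundary $\partial\Omega$ is of class $C^{1,1/2}$. There is a positive function
$v\in C^\infty(\Omega)\cap C^{1,1/2}(\overline\Omega)$, vanishing on $\partial\Omega$, such that
$|u-v|\le C\delta^{3/2}$, and such that on $\partial\Omega$ the gradient $\nabla v$ is $\lambda$ times
the inner unit normal.
\end{teo}

\subsection{Blow-up limits}
We allow the center of a blow-up sequence to move.

\begin{lemma}\label{l:blowup}
Let $z_n\in\partial\Omega$, $r_n\to0$ and $u_n(x):=u(z_n+r_nx)/r_n$. Then $u_n$ is bounded in
$C^{0,1/3}_{loc}(\R^2)$, and a subsequence converges locally uniformly to $\lambda(x\cdot\nu)_+$ for some
unit vector $\nu$. If moreover $x_n\in\Omega$ and $r_n=|x_n-z_n|=\delta(x_n)$, then
$\xi_n:=(x_n-z_n)/r_n\to\nu$ along this subsequence.
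\end{lemma}
\begin{proof}
The H\"older bound follows from Proposition~\ref{p:basic}(ii) and (iii). By the Caccioppoli inequality
for non-negative subharmonic functions, $u_n$ is also bounded in $H^1_{loc}$. Let $U$ be a subsequential
limit. Then $0\in\partial\{U>0\}$, by Proposition~\ref{p:basic}(iv).

Let $\phi\ge0$ be an $H^1_{loc}$ function equal to $U$ outside $B_R$. Take $R'>R$ and
$\chi\in C^\infty_c(B_{R'};[0,1])$ with $\chi=1$ in $B_R$, and put $\phi_n:=\chi\phi+(1-\chi)u_n$. After
rescaling, Lemma~\ref{l:comparison}(b) reads $F(u_n,B_{R'})\le F(\phi_n,B_{R'})+O(r_n)$. In the annulus
$S:=B_{R'}\setminus\overline B_R$, convexity and the uniform convergence give
$F(\phi_n,S)\le F(u_n,S)+F(U,S)+o(1)$. Hence
$$F(u_n,B_R)\le F(\phi,B_R)+F(U,S)+o(1).$$
Letting $n\to\infty$ and $R'\to R$, we see that Theorem~\ref{t:AC} applies to $U$.

For the last claim, note that $u_n>0$ in $B_1(\xi_n)$. If $\xi$ is a limit point of $\xi_n$, then
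Proposition~\ref{p:basic}(iv) gives $B_1(\xi)\subset\overline{\{U>0\}}=\{x\cdot\nu\ge0\}$. As $|\xi|=1$,
this forces $\xi=\nu$.
\end{proof}

\subsection{A smooth substitute for $u$}
Let $\rho\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI, \S2]{St}, normalized so that
$c\delta\le\rho\le\delta/4$ and $|D^k\rho|\le C_k\delta^{1-k}$. Let $\eta\in C_c^\infty(B_1)$ be radial
and non-negative, with integral one. We set $v:=0$ outside $\Omega$ and
$$v(x):=\int K(x,y)\,u(y)\,dy,\qquad K(x,y):=\frac1{\rho(x)^2}\,\eta\Big(\frac{y-x}{\rho(x)}\Big),
\qquad x\in\Omega .$$
The function $v$ is smooth and positive in $\Omega$. The kernel $K$ reproduces harmonic functions and
satisfies $|D^k_xK|\le C_k\delta^{-2-k}$.

\begin{lemma}\label{l:v}
At the points of $\Omega$ where $\delta$ is small,
\begin{equation}\label{e:v}
|v-u|\le C\delta^{3/2},\qquad|D^2v|\le C\delta^{-1},\qquad
|\Delta v|+\delta\,|\nabla\Delta v|\le C\delta^{-1/2}.
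\end{equation}
In Lemma~\ref{l:blowup}, the rescalings of $v$ have the same limit as those of $u$, and in the situation
of its last claim $\nabla v(x_n)\to\lambda\nu$. Moreover,
\begin{equation}\label{e:limits}
v/\delta\to\lambda\qquad\text{and}\qquad|\nabla v|\to\lambda\qquad\text{uniformly as}\quad\delta\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$, write $\delta=\delta(x)$, and let $h$ be the harmonic replacement of $u$ in
$B:=B_{\delta/2}(x)$. In $B$ we have $0<u\le C\delta$, which gives the bound on $D^2v$. We also have
$u\le h$ by subharmonicity. Applying \eqref{e:mean} with $\theta=0$, first for $r=\delta/2$ and then
integrated over $r\in(0,\delta/2)$, we obtain
$$\fint_B|h-u|\le C\delta^{3/2},\qquad 0\le m(x,\delta/2)-u(x)\le C\delta^{3/2}.$$
Since $h(x)=\fint_Bh$, it follows that $|h(x)-u(x)|\le C\delta^{3/2}$. Near $x$ we have
$v-h=\int K(\cdot,y)(u-h)(y)\,dy$, so $|D^k(v-h)(x)|\le C\delta^{3/2-k}$ for $0\le k\le3$. As
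$\Delta h=0$, this proves \eqref{e:v}.

By the first bound in \eqref{e:v}, the rescalings $v_n$ of $v$ converge to $\lambda(x\cdot\nu)_+$. By the
second, $D^2v_n$ is bounded in $B_{1/2}(\xi_n)$, so the convergence is $C^1$ near $\nu=\lim\xi_n$. Hence
$v(x_n)/\delta(x_n)\to\lambda$ and $\nabla v(x_n)\to\lambda\nu$. Every sequence $x_n$ with
$\delta(x_n)\to0$ has such a subsequence, which gives \eqref{e:limits}.
\end{proof}

\subsection{The Hessian estimate and the regularity of $\partial\Omega$}
The next lemma takes the place of the epiperimetric inequality.

\begin{lemma}[Hessian estimate]\label{l:hessian}
At the points of $\Omega$ where $\delta$ is small, $|D^2v|\le C\delta^{-1/2}$.
\end{lemma}
\begin{proof}
We work in $N:=\{0<\delta<\delta_0\}$, with $\delta_0$ so small that $v/\delta$ and $|\nabla v|$ lie
between $\lambda/2$ and $2\lambda$ for $\delta\le\delta_0$. Let $L:=\log(|\nabla v|/\lambda)$. In complex
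notation, $f:=\partial_1v-i\partial_2v$ satisfies $2\bar\partial f=\Delta v$, and therefore
$$\Delta L=4\operatorname{Re}\partial\Big(\frac{\bar\partial f}{f}\Big)
=\dive\Big(\Delta v\,\frac{\nabla v}{|\nabla v|^2}\Big).$$
By \eqref{e:v}, $|\Delta L|\le C\delta^{-3/2}$. On the other hand, for $\delta_0$ small enough,
$$\Delta\sqrt v=\frac{\Delta v}{2v^{1/2}}-\frac{|\nabla v|^2}{4v^{3/2}}\le-c\,\delta^{-3/2}
\qquad\text{in}\quad N .$$
So, for a large constant $M$, the two functions $M\sqrt v\pm L$ are superharmonic in $N$ and
non-negative on $\{\delta=\delta_0\}$. They tend to zero at $\partial\Omega$, by \eqref{e:limits}. The
maximum principle gives $|L|\le M\sqrt v\le C\delta^{1/2}$.

The interior gradient estimate for the Poisson equation \cite[Section 3.4]{GT} in $B:=B_{\delta(x)/2}(x)$
now yields
$$|\nabla L(x)|\le C\Big(\delta(x)^{-1}\sup_B|L|+\delta(x)\sup_B|\Delta L|\Big)\le C\delta(x)^{-1/2}.$$
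Finally, $\nabla L=D^2v\,\nabla v/|\nabla v|^2$, and a symmetric $2\times2$ matrix is controlled by its
trace and by its action on one unit vector. Thus
$|D^2v|\le C(|\nabla L|+|\Delta v|)\le C\delta^{-1/2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:fb}]
There are two steps.\medskip

\noindent\textbf{H\"older continuity of $\nabla v$.} Let $x,y\in\Omega$ be close to $\partial\Omega$,
with $r:=|x-y|$ small. We claim that $|\nabla v(x)-\nabla v(y)|\le Cr^{1/2}$. If $\delta(x)\ge2r$, it is
enough to integrate $D^2v$ along the segment $[x,y]$.

Otherwise, pick $z\in\partial\Omega$ with $|x-z|<2r$. Starting from $x$ and from $y$, follow the field
$\nabla v/|\nabla v|$ for a length $r$, and call $x',y'\in B_{4r}(z)$ the points reached. After a length
$s$ we have $v\ge\lambda s/2$, hence $\delta\ge cs$. So $\nabla v$ changes along each of the two paths
by at most $C\int_0^rs^{-1/2}\,ds\le Cr^{1/2}$. By Lemmas~\ref{l:blowup} and~\ref{l:v}, if $r$ is smaller
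than a constant independent of $z$, there is an affine function $\ell$ with $|v-\ell_+|\le\lambda r/8$ in
$B_{4r}(z)$. Then $\ell\ge3\lambda r/8$ at $x'$ and $y'$, and so on the whole segment $[x',y']$. On this
segment $v\ge\lambda r/4$, hence $\delta\ge cr$, and one more integration proves the claim.\medskip

\noindent\textbf{The boundary is a graph.} By the first step, $\nabla v$ extends to a $C^{0,1/2}$ function
on $\overline\Omega$. Fix $z\in\partial\Omega$ and choose coordinates with $\nabla v(z)=\lambda e_2$. At
the points of $\Omega$ near $z$ we have $\partial_2v\ge\max\{\lambda/2,|\partial_1v|\}$. Thus, near $z$,
the continuous function $v\ge0$ is non-decreasing in every direction $(a,1)$ with $|a|\le1$, and
$\Omega=\{v>0\}$ is the region above a Lipschitz graph $x_2=f(x_1)$. For small $t>0$, the level set
$\{v=t\}$ is the graph of a function $f_t$ with
$$0<f_t-f\le\frac{2t}\lambda,\qquad f_t'(s)=-\frac{\partial_1v}{\partial_2v}\big(s,f_t(s)\big)\in[-1,1].$$
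The functions $f'_t$ are bounded in $C^{0,1/2}$, uniformly in $t$. Letting $t\to0$, we find that
$f\in C^{1,1/2}$ and that $\nabla v$ is normal to its graph.
\end{proof}

The proof also shows that the level curves $\{v=t\}$ have uniformly bounded length for small $t>0$.

\section{Regularity of the free interface}\label{s:interface}

In this section we show that the infimum $\CC(u)$ is attained and we describe the optimal sets. We call
$A\subset\Omega$ a \emph{weak cut} if it contains $E_1$, is disjoint from $E_2$ (up to negligible sets),
and has locally finite perimeter in $\Omega$. For such a set we put
$P_u(A):=\int_{\Omega\cap\partial^*A}u^2\,d\HH^1$. If $A$ is a cut, then $A\cap\Omega$ is a weak cut with
the same value of $P_u$, because $u=0$ outside $\Omega$.

\begin{teo}\label{t:interface}
There is a weak cut $A$ with $P_u(A)=\CC(u)$. Every such $A$ has finite perimeter in $\R^2$ and, after a
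negligible modification, satisfies the following.
\begin{enumerate}[\quad\rm(i)]
\item $\Gamma:=\partial A\cap\Omega\cap D$ is a one-dimensional $C^{1,1/6}$ manifold, and $A$ lies
locally on one side of it.
\item For small $t_0>0$, the set $\Gamma\cap\{v\le t_0\}$ consists of finitely many arcs joining
$\{v=t_0\}$ to distinct points of $\partial\Omega$. Each arc is $C^1$ up to $\partial\Omega$ and meets
it orthogonally.
\end{enumerate}
\end{teo}

\subsection{Minimality and regularity in $\Omega\cap D$}

\begin{lemma}\label{l:weak}
The minimum of $P_u$ over the weak cuts is attained and equals $\CC(u)$. Every minimizer $A$ satisfies
Theorem~\ref{t:interface}{\rm(i)}.
\end{lemma}
\begin{proof}
If $A$ is a weak cut and $t$ is small, then $A\cap\{v>t\}$ is a cut. On $\{v=t\}$ we have $u\le Ct$, so
$\CC(u)\le P_u(A)+Ct^2$. Hence the infimum over the weak cuts is $\CC(u)$. Since $u$ is lower
semicontinuous and positive in $\Omega$, a minimizing sequence has locally bounded perimeter in $\Omega$,
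and a subsequence converges in $L^1$ to a weak cut. The limit is a minimizer, because
$P_u(A)=\int_0^1\Per(A;\{u^2>t\})\,dt$ is lower semicontinuous by Fatou's lemma.

Let $A$ be a minimizer. In a compact subset of $\Omega\cap D$ the weight $u^2$ is $C^{0,1/3}$ and bounded
away from zero. For the disks $B_r$ contained in such a set, we get
$$\Per(A;B_r)\le(1+Cr^{1/3})\Per(A';B_r)\qquad\text{whenever}\quad A\triangle A'\Subset B_r .$$
The choice $A'=A\setminus B_s$, with $s\uparrow r$, gives $\Per(A;B_r)\le Cr$. Therefore
$\Per(A;B_r)\le\Per(A';B_r)+Cr^{4/3}$, and Theorem~\ref{t:Ta} applies with $\alpha=1/6$.
\end{proof}

For the rest of the section we fix a minimizer $A$ and its interface $\Gamma$.

\begin{lemma}[Minimality of the arcs]\label{l:arcs}
Let $B\Subset D$ be a disk. Let $\sigma\subset B\cap(\Gamma\cup\partial\Omega)$ be a simple rectifiable
arc, and let $\sigma'\subset B$ be a rectifiable curve with the same endpoints. Then
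$$\int_\sigma u^2\,ds\le\int_{\sigma'}u^2\,ds .$$
In particular, $B$ contains no closed curve of $\Gamma$.
\end{lemma}
\begin{proof}
Let $G\Subset B$ be the set of points around which the closed curve formed by $\sigma$ and $\sigma'$ has
odd winding number. As $\partial G\subset\sigma\cup\sigma'$, the set $G$ has finite perimeter, and
$A':=(A\triangle G)\cap\Omega$ is a weak cut. Near a point of $(\sigma\cap\Gamma)\setminus\sigma'$, the
characteristic functions of $A$ and $G$ both jump exactly across $\sigma$, so that of $A'$ is almost
everywhere constant. Hence $\partial^*A'\cap\Omega\cap B\subset(\Gamma\setminus\sigma)\cup\sigma'$, and
the claim follows from $P_u(A)\le P_u(A')$. To exclude a closed curve, split it into a very short arc
$\sigma'$ and the remaining arc $\sigma$.
\end{proof}

\subsection{Regularity up to the boundary $\partial\Omega$}
We denote by $\tau$ a unit tangent vector to $\Gamma$.

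\begin{lemma}[The interface becomes normal]\label{l:normal}
We have $|\tau(x)\cdot\nabla v(x)|\to\lambda$ as $x\in\Gamma$ and $\delta(x)\to0$.
\end{lemma}
\begin{proof}
Let $x_n\in\Gamma$ with $r_n:=\delta(x_n)\to0$, and let $z_n\in\partial\Omega$ be a point closest to
$x_n$. By Lemmas~\ref{l:blowup} and~\ref{l:v}, after passing to a subsequence and rotating,
$$u_n\to\lambda\,(x\cdot e_2)_+,\qquad\xi_n\to e_2,\qquad\nabla v(x_n)\to\lambda e_2 .$$
It suffices to show that $\tau(x_n)\to\pm e_2$ along a further subsequence.\medskip

\noindent\textbf{The limit curve.} Let $\gamma_n$ parametrize by arclength the component of
$(\Gamma-z_n)/r_n$ through $\gamma_n(0)=\xi_n$. If $\gamma_n$ reaches the rescaled boundary of
$\Omega\cap D$ in finite time, we extend it as a constant, so that it is defined on $\R$. A subsequence
converges locally uniformly to a curve $\gamma=(X,Y)$. Let $I$ be the component of $\{Y>0\}$ containing
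$0$.

Fix a compact interval $I'\subset I$ containing $0$. For large $n$ we have $u_n\circ\gamma_n\ge c$ on
$I'$. So $\gamma_n$ has unit speed on $I'$, and it is injective there by Lemma~\ref{l:arcs}. Take
$[s,t]\subset I'$, and let $\ell=t-s$ and $\ell'=|\gamma_n(t)-\gamma_n(s)|$. Comparing the arc with its
chord, and using the uniform H\"older bound on $u_n$, we get $\ell\le(1+C\ell^{1/3})\ell'$. If $e$ is the
direction of the chord, this means that
$$\int_s^t|\gamma_n'-e|^2=2(\ell-\ell')\le C\ell^{4/3}.$$
By Campanato's criterion, $\gamma_n'$ is bounded in $C^{0,1/6}(I')$. Thus $\gamma_n\to\gamma$ in
$C^1_{loc}(I)$. We can now pass to the limit in Lemma~\ref{l:arcs}, joining the endpoints of a competitor
to those of the arc of $\gamma_n$ by short segments. We find that every compact arc of $\gamma|_I$
minimizes $\int Y^2\,ds$ among the curves in the upper half-plane with the same endpoints.\medskip

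\noindent\textbf{The limit curve is vertical.} The Euler--Lagrange equations are
$$(Y^2X')'=0,\qquad(Y^2Y')'=2Y .$$
So $Y^2X'$ is a constant $a$. Suppose that $a\ne0$. Since $|X'|\le1$, we have $Y\ge|a|^{1/2}$ on $I$, and
therefore $I=\R$. Moreover $(Y^3)''=6Y\ge6|a|^{1/2}$, so $Y\to\infty$ as $s\to\pm\infty$. It follows that
$X'\to0$ and $|Y'|\to1$, whence
$$X(s)=o(|s|),\qquad Y(s)=|s|+o(|s|)\qquad\text{as}\quad s\to\pm\infty .$$
The arc $\gamma([-R,R])$ then costs $(\frac23+o(1))R^3$, while its chord has length $o(R)$ and costs
$o(R^3)$. This contradicts minimality. Hence $a=0$, and $\lim\gamma_n'(0)=\gamma'(0)=\pm e_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:interface}]
By Lemma~\ref{l:weak}, it remains to prove (ii) and the finiteness of the perimeter. Choose $t_0$ so
small that $|\tau\cdot\nabla v|\ge\lambda/2$ on $\Gamma\cap\{v\le t_0\}$. Along each component of this
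set, $v$ is monotone with speed at least $\lambda/2$. Since $\Gamma$ is a manifold without boundary and
is relatively closed in $\Omega\cap D$, the component is an arc of length at most $2t_0/\lambda$ that
runs from $\{v=t_0\}$ to a point of $\partial\Omega$. There are finitely many such arcs, because $\Gamma$
is transversal to the compact curve $\{v=t_0\}$.

Orient the arcs so that $v$ increases. By Lemma~\ref{l:normal} and \eqref{e:limits},
$\tau-\nabla v/\lambda\to0$ as we approach $\partial\Omega$. By Theorem~\ref{t:fb}, $\tau$ then converges
to the inner normal at the endpoint. So each arc is $C^1$ up to $\partial\Omega$ and orthogonal to it.

Suppose that two arcs have the same endpoint $z$, and let $\sigma$ be the union of their portions of
length $s$ issuing from $z$. As $u/v\to1$ at $\partial\Omega$, we have $\int_\sigma u^2\ge cs^3$. The two
arcs are tangent at $z$, so the chord of $\sigma$ has length $o(s)$ and costs $o(s^3)$. This contradicts
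Lemma~\ref{l:arcs} for small $s$.

Finally, $A\cap\{v>t_0\}$ has finite perimeter, because $\{v>t_0\}$ is smooth and compactly contained in
$\Omega$. The boundary of the rest of $A$ lies in the union of $\partial\Omega$, $\{v=t_0\}$ and the arcs,
which has finite length. Thus $A$ has finite perimeter.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent\textbf{Existence.} Let $u$ be given by Proposition~\ref{p:existence} and $A$ by
Theorem~\ref{t:interface}. The sets $A$ and $\Omega\setminus A$ have finite perimeter, and
$P_u(A)=\CC(u)$. By Lemma~\ref{l:reduction}, $(u,A,\Omega\setminus A)$ solves \eqref{e:problem}.\medskip

\noindent\textbf{Structure of the solutions.} Let $(u,\Omega_1,\Omega_2)$ be any solution. By
Lemma~\ref{l:reduction}, $u$ minimizes $\EE$, so (i) follows from Proposition~\ref{p:basic} and
Theorem~\ref{t:fb}. By the same lemma, $A:=\Omega_1\cap\Omega$ is a weak cut with $P_u(A)=\CC(u)$. Since
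$\Omega_2\cap\Omega=\Omega\setminus A$ up to a negligible set, the previous paragraph shows that
$(u,\Omega_1\cap\Omega,\Omega_2\cap\Omega)$ is a solution. Theorem~\ref{t:interface} gives all of (ii),
except that so far $\Gamma$ is only known to be $C^{1,1/6}$.\medskip

\noindent\textbf{Smoothness of the interface.} Let $B\Subset\Omega\cap D$ be a small disk centered on
$\Gamma$, which $\Gamma$ divides into two parts $B^+$ and $B^-$. Let $n$ be the unit normal pointing into
$B^+$. Since $u\ge c>0$ in $B$, small perturbations supported in $B$ do not change the volume term.
Varying $u$ with the sets fixed, we obtain
\begin{equation}\label{e:outer}
\Delta u=\beta u\,\HH^1|_\Gamma\qquad\text{in}\quad B .
\end{equation}
Transporting both $u$ and the sets by $x\mapsto x+t\xi(x)$, with $\xi\in C_c^\infty(B;\R^2)$, we obtain
\begin{equation}\label{e:inner}
\int_BT:D\xi\,dx+\beta\int_\Gamma u^2\,\tau\cdot\partial_s\xi\,ds=0,\qquad
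T:=|\nabla u|^2\,\mathrm{Id}-2\nabla u\otimes\nabla u .
\end{equation}

Let $\alpha=1/6$, and suppose that locally $\Gamma\in C^{k,\alpha}$ and $u|_\Gamma\in C^{k-1,\alpha}$. This
is true for $k=1$. By \eqref{e:outer}, near each point of $\Gamma\cap B$ the function $u$ is the sum of a
harmonic function and of the single layer potential of a cut-off multiple of $u|_\Gamma$. By
Theorem~\ref{t:Mi}, $u$ is $C^{k,\alpha}$ up to $\Gamma$ from both sides, so the traces $T^\pm$ of $T$ from
$B^\pm$ are $C^{k-1,\alpha}$. As $u$ is harmonic in $B^\pm$, we have $\dive T=0$ there. Integrating by
parts in \eqref{e:inner}, we find
$$\beta\,\partial_s(u^2\tau)=(T^--T^+)\,n\qquad\text{in the sense of distributions on}\quad\Gamma\cap B .$$
Thus $u^2\tau$ is a $C^{k,\alpha}$ function of arclength. It does not vanish, so its modulus $u^2$ and its
direction $\tau$ are $C^{k,\alpha}$ too. Hence $\Gamma\in C^{k+1,\alpha}$ and $u|_\Gamma\in C^{k,\alpha}$.
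By induction, $\Gamma$ is $C^\infty$.\qed

\end{document}
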